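\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{An Elementary Proof of Win's Conjecture for Large Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Win conjectured in 1982 that a graph of even order $n\ge k+2$ has $k$
edge-disjoint perfect matchings if any two nonadjacent vertices have
degree sum at least $n+k-2$. For large $n$, Chang, Cheng, Wang and Wei
recently proved more: such a graph has $\lfloor k/2\rfloor$ Hamilton
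cycles and, for odd $k$, a perfect matching, no two sharing an edge.
Their proof depends on the Hamilton decomposition theorems for robust
expanders and for dense regular graphs. We prove their theorem in full
without these results and without the regularity lemma. The main idea is
to create many universal vertices by compressions, which never create a
packing of this kind where none existed.
\end{abstract}

\section{Introduction}

The study of edge-disjoint Hamilton cycles goes back to Walecki, who
decomposed every complete graph into Hamilton cycles and at most one
perfect matching (see~\cite{Alspach}). Extending this to other dense
graphs proved difficult. K\"uhn and Osthus~\cite{KO,KO2} used the
regularity lemma to find Hamilton decompositions of large regular robust
expanders of even, linear degree. Building on that work, Csaba, K\"uhn,
Lo, Osthus and Treglown~\cite{CKLOT} extended Walecki's theorem to all
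large regular graphs of order $n$ and degree at least $\lfloor n/2\rfloor$.

For irregular graphs, one asks instead how many edge-disjoint Hamilton
cycles or perfect matchings a degree condition forces. Write $\sigma_2(G)$
for the least degree sum of two distinct nonadjacent vertices of $G$, and
take it to be infinite if $G$ is complete.

\begin{conjecture}[Win~\cite{Win}]\label{conj:win}
If $G$ has even order $n$ and $\sigma_2(G)\ge n+k-2$, where
$1\le k\le n-2$, then $G$ has $k$ edge-disjoint perfect matchings.
\end{conjecture}

Ore's theorem~\cite{Ore} covers $k\le2$, and Win settled $k=3$. For large
$n$, the conjecture follows from work of Faudree, Rousseau and
Schelp~\cite{FRS} when $k$ is fixed and even. Lu and Ning~\cite{LuNing}
proved it for large $n$ and $k\ge n/2$ by finding a $k$-factor and
applying~\cite{CKLOT}. Lai and Yan~\cite{LaiYan} obtained a $k$-factor for
every $k$.

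Chang, Cheng, Wang and Wei~\cite{CCWW} then treated all $k$ at once. Define
a \emph{$k$-packing} of $G$ to be a family of pairwise edge-disjoint
subgraphs consisting of $\lfloor k/2\rfloor$ Hamilton cycles and, if $k$ is
odd, one perfect matching. Their main theorem is the following statement
for even $n$. Our argument needs only that $kn$ is even.

\begin{theorem}\label{thm:main}
There is an $n_0$ with the following property. Let $n\ge n_0$ and
$1\le k\le n-2$, with $kn$ even. Then every graph $G$ of order $n$ with
$\sigma_2(G)\ge n+k-2$ has a $k$-packing.
\end{theorem}

Splitting each cycle into two matchings gives Win's statement.

\begin{corollary}[\cite{CCWW}]
Conjecture~\ref{conj:win} holds for all even $n\ge n_0$ and all
$1\le k\le n-2$.
\end{corollary}

The proof in~\cite{CCWW} reduces three ranges of $k$ to earlier theorems
on Hamilton cycles. It uses the packing theorems of Egawa~\cite{Egawa} and
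Li~\cite{Li} for small $k$, the K\"uhn--Osthus theorem for intermediate
$k$, and the 164-page memoir~\cite{CKLOT} together with~\cite{LuNing} for
$k\ge n/2$. In this paper we prove Theorem~\ref{thm:main} with none of
these results. The whole argument is comparable in length to that
reduction alone, and it quotes only classical facts that have short proofs.

The key is Proposition~\ref{prop:compress}: if the Kelmans transformation,
or compression, of $G$ has a $k$-packing, then so does $G$. When $k$ is
linear in $n$, compressions let us make about $n^{0.95}$ vertices
universal. It is then enough to find linear forests with at most that many
components each, and a random partition supplies them. For small $k$ we
remove Hamilton cycles greedily and treat the obstructions directly.

Several ingredients have earlier sources. Compression is due to
Kelmans~\cite{Kelmans}; for its effect on a single Hamilton cycle, see
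Zhang and van Dam~\cite{ZvD}. Lemma~\ref{lem:switch} is a form of the
switching technique of Bryant, Horsley and Maenhaut~\cite{BHM}, and
Lemma~\ref{lem:extension} is a variant of Hilton's embedding
theorem~\cite{Hilton} (see also~\cite{BR}). The partition in
Lemma~\ref{lem:forests} follows Alon~\cite{Alon} and Ferber, Fox and
Jain~\cite{FFJ}. From~\cite{CCWW} we take the
inequality~\eqref{eq:cs} and the idea of using the Bondy--Chv\'atal
closure~\cite{BC} to handle small degrees when $k$ is small. Each of these
is proved below in the form we need.

\section{Preliminaries}

\subsection{Notation}

Graphs are finite and simple, and $\overline G$ is the complement of $G$.
For $X,Y\subseteq V(G)$, let $e_G(X,Y)$ count the ordered pairs
$(x,y)\in X\times Y$ with $xy\in E(G)$. A vertex is \emph{universal} if it
is adjacent to all others. A \emph{linear forest} is a graph whose
components are paths, possibly single vertices.

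A \emph{$k$-system} on a set $V$ is a list of $\lfloor k/2\rfloor$ Hamilton
cycles and, if $k$ is odd, one perfect matching of the complete graph on
$V$. Its members may share edges, and $\mu(e)$ denotes the number of
members containing $e$.

\subsection{Useful tools}

By Walecki's theorem, $K_N$ has a $k$-packing whenever $k<N$ and $kN$ is
even. By Ore's theorems~\cite{Ore,Ore2}, a graph of order $N\ge3$ has a
Hamilton path if $\sigma_2\ge N-1$, a Hamilton cycle if $\sigma_2\ge N$,
and a Hamilton path between any two vertices if $\sigma_2\ge N+1$. We also
use Vizing's theorem, K\"onig's matching and edge-coloring theorems for
bipartite graphs, and the next three results.

\begin{lemma}[Nash-Williams~\cite{NW}]\label{lem:nw}
A $2$-connected graph of order $n$ with minimum degree $\delta\ge(n+2)/3$
has a Hamilton cycle or an independent set of more than $\delta$ vertices.
\end{lemma}

\begin{lemma}[Lov\'asz~\cite{Lovasz}; see also~\cite{HHKL}]\label{lem:lovasz}
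Let $J$ be a graph, and let $f$ and $g(v)$ be integers with $0\le g(v)<f$
for all $v\in V(J)$. Then $J$ has a spanning subgraph $F$ with
$g(v)\le d_F(v)\le f$ for all $v$ if and only if
\begin{equation}\label{eq:lovasz}
e_J(X,Y)\ge\sum_{v\in X}g(v)-f\,|V(J)\setminus Y|
\qquad\text{for all }X\subseteq Y\subseteq V(J).
\end{equation}
\end{lemma}

\begin{lemma}[Bounded differences~\cite{McD}]\label{lem:mcd}
Let $Z$ be a function of at most $n$ independent random variables, such
that changing one of them changes $Z$ by at most $b>0$. Then
$\mathbb P(|Z-\mathbb EZ|\ge bn^{0.6})\le2\exp(-2n^{0.2})$.
\end{lemma}

We recall \emph{Ore's exchange}. Let $C$ be a directed Hamilton cycle or a
perfect matching of the complete graph on $V(G)$, where $|V(G)|=n$, and let
$u^+$ be the successor or partner of $u$ in $C$. Suppose that
$xx^+\notin E(G)$. If $xu,x^+u^+\in E(G)$, then replacing $xx^+,uu^+$ by
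$xu,x^+u^+$ gives another Hamilton cycle or perfect matching, with fewer
edges outside $G$. The number of such $u$ is at least
\begin{equation}\label{eq:ore}
d_G(x)+d_G(x^+)-(n-1),
\end{equation}
because neither $N_G(x)$ nor $\{u:u^+\in N_G(x^+)\}$ contains $x$.

The next lemma chains such exchanges across the members of a system.

\begin{lemma}\label{lem:switch}
Fix a $k$-system and distinct vertices $x,v$. For $w\notin\{x,v\}$, put
$\rho(w)=\mu(xw)-\mu(vw)$. There is a list of pairs $(w,w')$ with
$\rho(w)>0>\rho(w')$, in which each $w$ occurs exactly $|\rho(w)|$ times,
such that any sublist can be \emph{switched}. That is, replacing $xw,vw'$
by $vw,xw'$ for each pair in the sublist turns the edge multiset of the
system into that of another $k$-system.
\end{lemma}

\begin{proof}
Consider the edges from $\{x,v\}$ to the other vertices, with a separate
copy for each member containing them. Give each copy a \emph{mate} in its
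own member. In a cycle, the mates are the two end edges of an $x$--$v$ arc.
In the matching, they are the edges at $x$ and at $v$. We may \emph{flip}
any set of pairs of mates, replacing $xa,vb$ by $va,xb$, and still have a
$k$-system: in a cycle, a flip just reverses the interior of an arc.

For each $w$, also pair as many copies of $xw$ as possible with copies of
$vw$, leaving $|\rho(w)|$ copies unpaired. The two pairings arrange all
copies into alternating paths and cycles. Each path starts and ends with
a pair of mates, so it runs from an unpaired copy of some $xw$ to an
unpaired copy of some $vw'$. List these pairs $(w,w')$. Flipping all mates
on a path switches $(w,w')$, since the changes at the interior copies
cancel.
\end{proof}

Let $H=\overline G$ and $x\ne v$. To \emph{compress $x$ into $v$}, replace
each edge $xy$ of $H$ with $y\ne v$ and $vy\notin E(H)$ by $vy$, and
change $G$ accordingly. We say that these edges of $H$ are \emph{moved}.
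No degree changes except at $x$ and $v$, and no adjacency changes between
two other vertices.

\begin{proposition}\label{prop:compress}
Let $G'$ arise from $G$ by compressing $x$ into $v$. If $G'$ has a
$k$-packing, then so does $G$.
\end{proposition}

\begin{proof}
Take a $k$-packing of $G'$. Each of its edges outside $G$ has the form $xw$
with $vw\in E(G)\setminus E(G')$, so $\rho(w)=1$. Switch the pairs $(w,w')$
belonging to all these $w$. The new edges $vw$ and $xw'$ were unused.
Moreover, $vw'\in E(G')$ implies $xw'\in E(G)$. The result is therefore a
$k$-packing of $G$.
\end{proof}

\section{Proof of the main theorem}

Throughout, $\alpha=10^{-4}$, $G$ has order $n$, and $kn$ is even.

\subsection{Small $k$ case}

\begin{lemma}\label{lem:small}
If $1\le k\le\alpha n$ and $\sigma_2(G)\ge n+k-2$, then $G$ has a
$k$-packing.
\end{lemma}

\begin{proof}
By Ore's theorems we may assume $k\ge3$. Let $G$ be an edge-maximal
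counterexample. Nonadjacent vertices have at least $k$ common neighbors,
so $\delta(G)\ge k$. Also,
\begin{equation}\label{eq:closed}
\text{distinct vertices $x,y$ with $d(x)+d(y)\ge n+2k$ are adjacent.}
\end{equation}
Otherwise take a $k$-packing of $G+xy$ and set aside the members avoiding
$xy$. By~\eqref{eq:ore}, an exchange in what remains of $G$ removes $xy$
from the last member.

Call a set $W$ of more than $k$ vertices \emph{linked} if any
$\lceil k/2\rceil$ disjoint pairs in $W$ are joined by edge-disjoint
Hamilton paths of $G[W]$. Every clique of more than $k$ vertices is linked:
delete a vertex from Walecki's decomposition of $K_{|W|+1}$ and relabel.

We claim that $V(G)$ has no partition into two linked sets $X,Y$. Fewer
than $k$ vertices cannot cover the $X$--$Y$ edges, since they would have to
include all common neighbors of an uncovered $x\in X$ and an uncovered
$y\in Y$. By K\"onig's theorem there are $k$ disjoint $X$--$Y$ edges.
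Joining them two at a time by Hamilton paths of the parts gives
$\lfloor k/2\rfloor$ Hamilton cycles. For odd $k$, the last edge similarly
gives a Hamilton path of $G$, and hence a perfect matching. This would be
a $k$-packing, which proves the claim.

\medskip\noindent
\textbf{Case 1: $d:=\delta(G)\le n/2-3k$.}
Let $x$ have degree $d$, and let $B$ be the set of its $n-d-1$
nonneighbors. These have degree at least $n+k-2-d$. Put
$Y=\{v:d(v)\ge d+k+2\}\supseteq B$ and $X=V(G)\setminus Y$.
By~\eqref{eq:closed}, each $v\in Y$ is adjacent to all of
$B\setminus\{v\}$, so $d(v)\ge n/2+k$. Thus $Y$ is a clique, again
by~\eqref{eq:closed}. Since $2(d+k+1)<n+k-2$, the set $X$ is a clique too.
The claim now gives $|X|\le k$.

If $d=k$, each vertex of $B$ is adjacent to all other vertices except $x$.
Then $X=\{x\}$, and a relabeled $k$-packing of $K_n$ lies in $G$. Hence
$d>k$, and each vertex of $X$ has at least $k+2-|X|\ge2$ neighbors in $Y$.

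While two vertices of $Y$ have incomparable neighborhoods in $X$, compress
one into the other. This preserves both cliques and the degrees in $X$,
and it increases $\sum_{y\in Y}d(y)^2$. In the end these neighborhoods are
nested, so $Y$ contains a set $Z$ of $k+2-|X|$ universal vertices. Pick
distinct $z,z'\in Z$. The disjoint cliques $(X\cup Z)\setminus\{z'\}$ and
$(Y\setminus Z)\cup\{z'\}$ have orders $k+1$ and $n-k-1$, so each has a
$k$-packing. Merge their $i$th cycles by replacing edges $za_i,z'b_i$ of
these cycles with $zb_i,z'a_i$, and unite their matchings if $k$ is odd.
By Proposition~\ref{prop:compress}, $G$ has a $k$-packing, a contradiction.

\medskip
We may now assume $\delta(G)>n/2-3k$. Remove Hamilton cycles from $G$ for
as long as possible. Fewer than $k/2$ are removed, so the remaining graph
$U$ has $\delta(U)>n/2-4k$. Lemma~\ref{lem:nw} leaves two cases.

\medskip\noindent
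\textbf{Case 2: $U-w$ is disconnected for some $w$.}
Each component has at least $\delta(U)$ vertices, so there are exactly two.
Add $w$ to one that contains at least half of its neighbors. Each part has
fewer than $n/2+4k$ vertices, and any two of its vertices have degree sum
at least $\frac32\delta(U)-1>0.74n$ inside it. Applying Ore's theorem
$\lceil k/2\rceil$ times shows that both parts are linked, contrary to the
claim.

\medskip\noindent
\textbf{Case 3: $U$ has an independent set $S$ with $|S|>n/2-4k$.}
Then $|S|<n/2+4k$. In $G$, each vertex of $S$ has fewer than $8k$
nonneighbors outside $S$. So at most $41k$ vertices outside $S$ have more
than $n/10$ nonneighbors in $S$; call them \emph{atypical}. Move to the
side of $S$ those with fewer than $n/5$ neighbors in $S$, and name the two
sides $X,Y$ so that $j:=|X|-|Y|\ge0$. Then $j\le90k$. Every vertex has at
least $0.2n$ neighbors on the other side, and at least $0.39n$ unless it is
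atypical.

First we choose $\lceil k/2\rceil$ edge-disjoint linear forests in $G[X]$
with $j$ edges each. Suppose that, after deleting fewer than $k/2$ of them,
a largest remaining linear forest $P$ has fewer than $j$ edges. Since
$\sigma_2(G[X])\ge j+k-2$, the vertices of degree below $(j+k-2)/2$ in
$G[X]$ form a clique, so there are at most $j+k$ of them. At most $6j$
vertices have lost more than $k/6$ edges, and at most $2j$ meet an edge of
$P$. As $9j+k<|X|$, some $u\in X$ meets no edge of $P$ and has at least
$(j+k-2)/2-k/6\ge j/2$ remaining neighbors in $X$. By the maximality of
$P$, these neighbors have degree $2$ in $P$, and no two are adjacent in
$P$. Thus $e(P)\ge j$, a contradiction.

Now extend the forests in turn to Hamilton cycles. Each forest partitions
$X$ into $|Y|$ paths. Arrange these paths and the vertices of $Y$
alternately in a cycle, so that no consecutive $X$--$Y$ pair consists of
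two atypical vertices. Call an $X$--$Y$ pair \emph{free} if it is an edge
of $G$ that no earlier cycle uses. Suppose that a pair $xx^+$ with
$x\in X$ and $x^+\in Y$ is not free, for one of the two directions of the
cycle. Together, $x$ and $x^+$ lie in at least $0.59n-2k>|X|$ free pairs.
Since $u\mapsto u^+$ maps $Y$ injectively into $X$, both $xu$ and $x^+u^+$
are free for some $u\in Y$. Ore's exchange at $u$ keeps the forest and adds
only free pairs. Repeating it gives a Hamilton cycle of $G$. We obtain
$\lceil k/2\rceil$ edge-disjoint Hamilton cycles, a final contradiction.
\end{proof}

\subsection{Extension through universal vertices}

From now on $n$ is sufficiently large, and
\[
t=\lfloor n^{0.95}\rfloor,\qquad m=n-t,\qquad s=n-k.
\]
All asymptotic estimates are uniform in $k$ and in the graphs involved.

\begin{lemma}\label{lem:extension}
Let $T$ be a set of $t$ universal vertices of $G$, and let $F$ be a
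spanning subgraph of $G-T$ with
\[
\delta(F)\ge k-t\qquad\text{and}\qquad 2e(F)\le k(m-t)+t(t-1).
\]
Suppose that $F$ decomposes into $\lfloor k/2\rfloor$ linear forests with
at least $m-t$ edges each and, if $k$ is odd, a matching with at least
$(m-t)/2$ edges. Then $G$ has a $k$-packing.
\end{lemma}

\begin{proof}
Each forest partitions $V(F)$ into at most $t$ paths, and the matching
misses at most $t$ vertices of $F$. By adding edges that meet $T$, we can
therefore extend them to a $k$-system whose edge multiset inside $V(F)$ is
$E(F)$. For $x\in T$ put $\lambda(x)=\sum_{w\in T\setminus\{x\}}\mu(xw)$.
Among all such systems, choose one that minimizes $\sum_e\mu(e)^2$ and,
subject to this, $\sum_{x\in T}\lambda(x)^2$.

Apply Lemma~\ref{lem:switch} to any two vertices $x,v\in T$. Switching
$(w,w')$ changes $\sum_e\mu(e)^2$ by $4-2|\rho(w)|-2|\rho(w')|$. Hence
\begin{equation}\label{eq:balanced}
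|\mu(xw)-\mu(vw)|\le1\qquad\text{for all }w\notin\{x,v\},
\end{equation}
and every switch preserves $\sum_e\mu(e)^2$. If
$\lambda(x)\ge\lambda(v)+2$, then some listed pair has $w\in T$ and
$w'\notin T$, and switching it decreases the second sum. So the values of
$\lambda$ differ by at most one. Counting degrees gives
\[
\sum_{x\in T}\lambda(x)=kt-\bigl(km-2e(F)\bigr)\le t(t-1),
\]
and thus $\lambda(x)\le t-1$ for all $x\in T$.

A vertex $w\notin T$ sends $k-d_F(w)\le t$ edges to $T$, counted with
multiplicity. So every vertex $w$ sends at most $|T\setminus\{w\}|$ edges
to $T\setminus\{w\}$. By~\eqref{eq:balanced}, none of them is repeated.
The system is therefore a $k$-packing of $G$.
\end{proof}

\subsection{Construction of linear forests}

\begin{lemma}\label{lem:forests}
Fix $c>0$, let $n$ be sufficiently large, and let $r,N\le n$ be positive
integers. Every graph $F$ on at most $n$ vertices with
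$\Delta(F)\le2r-ct$ and $e(F)\ge rN+ct^2$ decomposes into $r$ linear
forests with at least $N$ edges each.
\end{lemma}

\begin{proof}
Let $\ell=2\lceil n^{0.2}\rceil$. By Walecki's theorem, $K_\ell$ decomposes
into Hamilton paths $Q_1,\dots,Q_{\ell/2}$. Choose a uniformly random map
$\phi:V(F)\to V(K_\ell)$. Put an edge $uw$ of $F$ into $F_i$ if
$\phi(u)\phi(w)\in E(Q_i)$. If $\phi(u)=\phi(w)$, choose its index $i$
uniformly and independently. Orient $F_i$ acyclically by ordering the
vertices according to the position of their images on $Q_i$, with ties
broken by a fixed order.

Given $\phi(u)$, the indegree and outdegree of $u$ in $F_i$ each have mean
at most $\Delta(F)(1/\ell+2/\ell^2)$. The number of edges that $\phi$ maps
to $E(Q_i)$ has mean $2e(F)(\ell-1)/\ell^2$. Apply Lemma~\ref{lem:mcd} with
$b=1$ and $b=n$, respectively. Since $t/\ell=\Theta(n^{0.75})$ and
$t^2/\ell=\Theta(n^{1.7})$, some outcome satisfies, for every $i$,
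\begin{align*}
\Delta^+(F_i),\ \Delta^-(F_i)&\le\Delta(F)/\ell+O(n^{0.6})
   \le\lfloor2r/\ell\rfloor,\\
e(F_i)&\ge2e(F)/\ell-O(n^{1.6})\ge N\lceil2r/\ell\rceil.
\end{align*}
Write $r=\sum_ir_i$ with $r_i\in\{\lfloor2r/\ell\rfloor,\lceil2r/\ell\rceil\}$.
Split each vertex of $F_i$ into an in-copy and an out-copy. By K\"onig's
theorem, the resulting bipartite graph decomposes into $r_i$ matchings.
Exchanges along alternating paths make their sizes differ by at most one,
so each has at least $N$ edges. As $F_i$ is acyclic, each matching
corresponds to a linear forest.
\end{proof}

These two lemmas settle the problem for graphs with $t$ universal
vertices, even if the degree-sum condition is slightly damaged.

\begin{lemma}\label{lem:near}
Let $\alpha n/2\le k\le n-2$. Suppose that $\delta(G)\ge k$, that $G$ has a
set $T$ of $t$ universal vertices, and that adding at most $ts+n$ edges to
$G$ gives a graph $G^*$ with $\sigma_2(G^*)\ge n+k-2$. Then $G$ has a
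$k$-packing.
\end{lemma}

\begin{proof}
Put $J=G-T$ and $q=k-t=m-s$, so that $\delta(J)\ge q$. Let
\[
M=k(m-t)+t(t-1)=qm+t(s-1).
\]
We first find a spanning subgraph $F$ of $J$ with
\begin{equation}\label{eq:F}
q\le\delta(F)\le\Delta(F)\le k-\alpha t/5
\qquad\text{and}\qquad 2e(F)\ge M-t^2/2.
\end{equation}
If $s\le t/2$, then $F=J$ will do, as $\Delta(J)<q+s$. So assume $s>t/2$.

Let $X,Y\subseteq V(G)$ have sizes $a,b>0$, and put
$p=e_{\overline{G^*}}(X,Y)$. The ends of each edge of $\overline{G^*}$ have
degree sum at most $s$ in that graph. Summing over these $p$ pairs and
applying Cauchy--Schwarz gives $p^2/a+p^2/b\le sp$. Since $ts+n=o(sn)$,
\begin{equation}\label{eq:cs}
e_{\overline G}(X,Y)\le\frac{sab}{a+b}+o(sn).
\end{equation}

Let $h=\lceil ts/(n-k/2)\rceil$. Then $h=o(s)$ and $h\le(1-\alpha/4)t+1$.
We apply Lemma~\ref{lem:lovasz} with
\[
g(v)=\min\{d_J(v),q+h\},\qquad f=q+h+1\le k-\alpha t/5.
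\]
Let $X\subseteq Y\subseteq V(J)$ have sizes $a,b$, and put $j=m-b$ and
$z=a-j$. If $a\le f$, then~\eqref{eq:lovasz} holds because
$e_J(X,Y)\ge\sum_{v\in X}d_J(v)-aj$. If $z<0$, its right side is negative.
In the remaining case, its right side is at most $(q+h)z=qz+o(sn)$. On the
other hand, $a+b=m+z$ and $ab=mz+(m-a)j$, so~\eqref{eq:cs} gives
\[
e_J(X,Y)-qz\ge ab-\frac{sab}{a+b}-qz-o(sn)
=\frac{sz^2+(m-a)j(q+z)}{m+z}-o(sn).
\]
As $m-a\ge j$, the last fraction is at least $(sz^2+qj^2)/(2n)$. This is
$\Omega(sn)$, because $z+j=a>q=\Omega(n)$. Thus~\eqref{eq:lovasz} holds,
and we obtain $F$ with $g(v)\le d_F(v)\le f$ for all $v$.

Let $B=\{v\in V(J):d_J(v)<q+h\}$. Its vertices have degree at least $s-h$
in $\overline G$. Applying~\eqref{eq:cs} to $B$ and $V(G)$ gives
$s|B|^2/(|B|+n)\le h|B|+o(sn)$, so $|B|=o(n)$. Therefore
$2e(F)\ge qm+h(m-|B|)\ge qm+ts$, which proves~\eqref{eq:F}.

While $2e(F)>M$, delete an edge whose ends both have degree above $q$. Such
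an edge exists: otherwise the vertices of degree above $q$ are independent
in $F$, so there are fewer than $m-q=s$ of them, and
$2e(F)\le qm+t(s-1)=M$. We end with~\eqref{eq:F} and $2e(F)\le M$. In
particular, $2e(F)\ge k(m-t)+t^2/3$.

If $k$ is odd, Vizing's theorem lets us set aside a matching of exactly
$(m-t)/2$ edges of $F$. Lemma~\ref{lem:forests}, with
$r=\lfloor k/2\rfloor$, $N=m-t$ and $c=\alpha/6$, decomposes the remaining
edges into linear forests. Now apply Lemma~\ref{lem:extension}.
\end{proof}

\subsection{Construction of universal vertices}

\begin{lemma}\label{lem:universal}
Let $\alpha n\le k\le n-3$ and $\sigma_2(G)\ge n+k-2$. There is a pair
$(G_0,k_0)$, equal either to $(G,k)$ or to $(G-E(C),k-2)$ for some Hamilton
cycle $C$ of $G$, with the following property. Compressions that move at
most $t(n-k_0)$ edges in total turn $G_0$ into a graph with minimum degree
at least $k_0$ and at least $t$ universal vertices.
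\end{lemma}

\begin{proof}
Degrees and adjacency refer to $H=\overline G$ throughout this proof.
Initially $d(x)+d(y)\le s$ for every edge $xy$, so $\Delta(H)\le s-1$. We
must isolate $t$ vertices while keeping $\Delta(H)\le s-1$.

Let $D$ be the least integer such that at most $k/2$ vertices have degree
above $D$. Call a vertex \emph{light} if its degree is at most $s-1-D$. A
light vertex can safely be compressed into any vertex of degree at most
$D$. We obtain light vertices from three types of \emph{configuration}:
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item a light vertex;
\item three vertices $x,y,v$ such that $xy\in E(H)$, $vy\notin E(H)$,
$d(x)\le s-D$, and either $xv\in E(H)$ or $d(x)+d(v)<s$;
\item when $D=s/2$, six vertices of degree $D$ that induce two disjoint
triangles.
\end{enumerate}

\noindent
\textbf{Step 1: finding $t$ disjoint configurations of one type.}
It suffices to show that every set $Z$ of at most $18t$ vertices misses
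some configuration, for then we can choose $3t$ of them greedily. Assume
that all light vertices lie in $Z$. At least $n/2$ vertices have degree at
most $D$, so $D\ge s/2$.

Suppose that $D>s/2$. More than $k/2$ vertices have degree at least $D$,
and they are independent. They meet at least $ks/4$ edges, whereas $O(t)$
vertices meet only $O(ts)$ edges. So $H-Z$ has disjoint edges $xv,x'v'$
with $d(v),d(v')\ge D$. Here $d(x),d(x')\le s-D<s/2$. If $xv'\in E(H)$, then
$(x,v',v)$ has type~(b). Otherwise $(x',v',x)$ has type~(b).

Suppose that $D=s/2$, so that $D\ge2$. All vertices outside $Z$ have degree
at least $D$, and hence both ends of each edge of $H-Z$ have degree exactly
$D$. An induced path $yxv$ in $H-Z$ has type~(b). If there is none, the
components of $H-Z$ are cliques, of order at most $D+1\le n/2+1$. A vertex
in a component of order at most two has at least $D-1\ge s/4$ neighbors in
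$Z$, so there are at most $4|Z|$ such vertices. Thus two components contain
triangles, which gives type~(c).

\medskip\noindent
\textbf{Step 2: making a light vertex in each configuration.}
A compression inside one configuration changes neither the degrees nor the
internal edges of another, so we may treat them separately. Type~(a) needs
nothing. For type~(b), compress $x$ into $v$. The edge $xy$ moves, so $x$
becomes light. The edge $xv$, if present, does not move, so $v$ ends with
degree at most $s-1$.

For type~(c), name the triangles $p_1p_3p_5$ and $p_2p_4p_6$. Then
$p_1p_2\cdots p_6$ is a path of $G$, and some Hamilton cycle $C$ of $G$
contains all these $t$ paths. Indeed, start with any cyclic ordering of
$V(G)$ containing them. By~\eqref{eq:ore}, each consecutive pair outside
$E(G)$ admits at least $k-1>5t$ exchanges, and one of them keeps all the
paths.

Add $E(C)$ to $H$, and replace $(k,s,D)$ by $(k-2,s+2,D+2)$. All degrees
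rise by two. The bound $\Delta(H)\le s-1$ still holds, and the threshold
$L=s-1-D$ for being light is unchanged. Each $p_i$ now has degree
$D=L+3$. The nonadjacent pairs inside a configuration are exactly
\[
p_1p_4,\qquad p_1p_6,\qquad p_3p_6,\qquad p_2p_5.
\]
So $p_2$ has four neighbors inside its configuration and $L-1$ outside.
Compress $p_2$ into $p_4$, then into $p_1$, and then into $p_6$. These steps
move exactly one internal edge each, namely $p_2p_1$, $p_2p_6$ and
$p_2p_3$. Each receiving vertex gains at most $1+(L-1)$ edges, so its degree
stays at most $D+L=s-1$. The vertex $p_2$ loses at least three edges and
becomes light.

\medskip\noindent
\textbf{Step 3: isolating the $t$ light vertices.}
Call a vertex \emph{available} if it lies outside the $t$ configurations
and its current degree is at most $D$. At first at most $k/2+1+6t$ vertices
are unavailable, and each compression adds at most one. Every vertex has
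at least $k$ nonneighbors. As long as we have made $O(t\log n)=o(n)$
compressions, at least $k/3$ of these are available.

Let $x$ be one of our light vertices. By averaging, some available $v$ is a
nonneighbor of at least $kd(x)/(3n)\ge\alpha d(x)/4$ neighbors of $x$.
Compress $x$ into $v$. This keeps $\Delta(H)\le s-1$ and multiplies $d(x)$
by at most $1-\alpha/4$. After $O(\log n)$ such steps $x$ is isolated, and
the degrees of the other chosen vertices have not changed. Treat all $t$
vertices in turn.

In Steps 2 and 3, each moved edge lowers the degree of one of these $t$
vertices, and no compression raises it. So at most $ts=t(n-k_0)$ edges are
moved.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For $k\le\alpha n$, use Lemma~\ref{lem:small}. For $k=n-2$, the order $n$ is
even and $\Delta(\overline G)\le1$. Then $G$ contains $K_n$ minus a perfect
matching, and Walecki's theorem applies.

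For $\alpha n<k\le n-3$, take $(G_0,k_0)$ from Lemma~\ref{lem:universal},
and let $G'$ be the compressed graph. At most $t(n-k_0)+n$ edges of $G$ are
missing from $G'$, and $\sigma_2(G'\cup G)\ge n+k_0-2$. By
Lemma~\ref{lem:near}, $G'$ has a $k_0$-packing. By
Proposition~\ref{prop:compress}, so does $G_0$. Adding back the cycle $C$,
if one was removed, gives a $k$-packing of $G$. \qed

\bigskip
\noindent\textbf{Declaration of AI.}
This paper, including its proofs, was produced by an AI system. It has not
been refereed.

\end{document}
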